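\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{AN EXACT INEQUALITY BETWEEN $T_c$ AND THE JOSEPHSON PLASMA ENERGY OF SINGLE LAYER SUPERCONDUCTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The low Josephson plasma energy of Tl$_2$Ba$_2$CuO$_6$ is the standard evidence against superconductivity by interlayer pair tunneling. The argument rests on mean field theory or on a condensation energy, which is ill defined when fluctuations are strong. We replace it by an exact inequality, valid for planes with arbitrary interactions and doping, coupled with any strength through a thermally fluctuating pair field. In this model the published data require a pair susceptibility of the isolated CuO$_2$ plane at $T_c$ at least about 300 times larger than the value implicit in Anderson's relation. The main step, a lower bound on the c-axis stiffness, is also proved for fully quantum mechanical pair tunneling between particle-hole symmetric planes.
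\end{abstract}

\section{Introduction and motivation}

If the cuprates owe their superconductivity to interlayer tunneling (ILT) of pairs \cite{csas}, then according to Anderson \cite{pwa} the unscreened Josephson plasma frequency $\omega_J=c/\lambda_c$ of a single layer compound should equal $\omega_A$, where
\[
(\hbar\omega_A)^2=8\pi e^2d\,a^{-2}N(0)\Delta_0^2,\qquad \Delta_0=1.76\,k_BT_c .
\]
Here $a$ is the lattice constant of a plane, $d$ the distance between planes, and $N(0)\approx1$ eV$^{-1}$ the density of states per cell. In meV, K and \AA\ this reads $\hbar\omega_A=2.9\,T_cN(0)^{1/2}d^{1/2}a^{-1}$.

Van der Marel {\em et al.} \cite{vdm} found $\hbar\omega_J<20$ meV for Tl$_2$Ba$_2$CuO$_6$, where $\hbar\omega_A=216$ meV. Their limit was tightened \cite{schutz} and then replaced by measured values \cite{moler,tsvetkov}. Tsvetkov {\em et al.} obtained $\lambda_c=17.0\pm0.3\ \mu$m, which corresponds to a Josephson energy $E_J$ of 0.24 percent of the condensation energy.

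The measurement is settled, but the inference from it has two gaps. First, the identification of $E_J$ with the energy gained by tunneling \cite{pwa,leggett} is a mean field statement. The optical sum rule says that the stiffness is {\em at most} the tunneling energy, and variational bounds \cite{ptr} point the same way. They allow strong tunneling to be hidden behind a small stiffness. Chakravarty \cite{chak} derived a bound in the required direction, but under a sign assumption for which he had no proof. Second, Chakravarty, Kee and Abrahams \cite{cka} objected that the condensation energy has no precise meaning outside mean field theory (for a reply to their first paper see Ref.~\cite{vllk}).

Here we close both gaps for the model of pair tunneling called model I below. Our main result is
\begin{equation}\label{main}
\omega_J\ \ge\ \frac{\omega_A}{\sqrt{\Lambda}},\qquad
\Lambda=\frac{N(0)\Delta_0^2\,\chi_c}{m^2}.
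\end{equation}
The quantity $m$ is the exact pair amplitude of the crystal at the temperature where $\omega_J$ is measured. The quantity $\chi_c$ is the maximal pair susceptibility of an {\em isolated} plane at $T_c$. No normal state and no condensation energy enter. The factor $N(0)\Delta_0^2$ cancels from the inequality, and serves to make $\Lambda\approx1$ for a plane without a pairing tendency of its own. Published data then give the following limits:
\[
\begin{array}{|l|c|c|c|c|}
\hline
\mbox{Compound}&T_c\ (\mbox{K})&\hbar\omega_A\ (\mbox{meV})&\hbar\omega_J\ (\mbox{meV})&\mbox{lower limit of }\Lambda\\
\hline
\mbox{La$_{2-x}$Sr$_x$CuO$_4$ \cite{vdm}}&32&63&25\mbox{--}30&4\\
\mbox{HgBa$_2$CuO$_{4+\delta}$ \cite{vdm,kirtley}}&98&225&\sim20&\sim10^2\\
\mbox{Tl$_2$Ba$_2$CuO$_6$ crystal \cite{vdm}}&85&216&<20&116\\
\mbox{Tl$_2$Ba$_2$CuO$_6$ film \cite{tsvetkov}}&80&204&11.6&\approx300\\
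\hline
\end{array}
\]

\section{The reflection method}

\paragraph{The models.}
We consider a periodic stack of $L$ identical planes, with $L$ even. Each plane has $N$ cells and a charge conserving Hamiltonian $H$, which includes the chemical potential and is otherwise arbitrary. It may be a doped Hubbard model, or a classical model, in which case traces are integrals.

Let $b=(b_1,\dots,b_n)$ be bounded operators, each of which removes a pair from the plane. They may be local or diagonal in momentum, and they contain the form factors of the tunneling. With $J>0$ we define
\begin{align*}
H_{\rm I}&=\sum_l\Big[H_l+\frac{|\xi_l|^2}{J}-\big(\bar\xi_l\cdot(e^{-i\phi}b_l+b_{l+1})+{\rm h.c.}\big)\Big],\\
H_{\rm II}&=\sum_l\Big[H_l-J\big(e^{i\phi}b_l^\dagger\cdot b_{l+1}+{\rm h.c.}\big)\Big],
\end{align*}
where $\phi=2eA_zd/\hbar c$.

In model I the pairs pass between planes through classical fields $\xi_l\in\mathbb C^n$, which are integrated over in the partition function. For $b_k=(T_J(k)/4J)^{1/2}c_{-k\downarrow}c_{k\uparrow}$ the saddle point gives the tunneling term of the ILT gap equation \cite{csas}. We keep all fluctuations of $\xi$ and the full quantum mechanics of the planes.

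In model II the tunneling has quantum fluctuations as well. Here we require particle-hole symmetry, {\em i.e.} an antiunitary $\Theta$ with $\Theta H\Theta^{-1}=H$ and $\Theta b_\alpha\Theta^{-1}=b_\alpha^\dagger$. Examples are a Josephson array with charging energy and no offset charge, and the half filled bipartite Hubbard model with nearest neighbour d-wave pairs.

To both models we add a symmetry breaking term $-\sum_l(\bar h\cdot b_l+{\rm h.c.})$. Let $F(\phi,h)=-(\beta L)^{-1}\ln Z(\phi,h)$ be the free energy per plane. At $\phi=0$ we put
\begin{equation}\label{def}
m^2=\frac{|\langle b\rangle|^2}{N},\qquad
E_J=\frac1N\frac{\partial^2F}{\partial\phi^2}=\frac{(\hbar\omega_J)^2a^2}{16\pi e^2d}.
\end{equation}
The last equality identifies $E_J\phi^2/2a^2d$ with the London energy density $A_z^2/8\pi\lambda_c^2$. As usual, the physical values follow by taking first $N,L\to\infty$ and then $|h|^2/N\to0$. The stack is ordered if $m$ remains nonzero in this limit.

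\paragraph{A lower bound on the Josephson energy.}
{\em In both models, for all $T>0$, $J$, $h$, $N$ and even $L$,}
\begin{equation}\label{A}
E_J\ \ge\ 2Jm^2 .
\end{equation}
The right hand side is the coherent part of the tunneling energy. Fluctuations therefore cannot hide it from a measurement of $\lambda_c$.

The proof uses reflection positivity \cite{fss,dls}, in the form which gives diamagnetic inequalities \cite{bfs}. We apply it to the deviation of the pair field from its average. For spin models one could anticipate Eq.~(\ref{A}) by combining the infrared bound of Refs.~\cite{fss,dls} with Josephson's long wavelength relation \cite{josephson}. That relation is not assumed here.

{\em Step 1: a common form.}
Write $(\psi,\psi')=\int_0^\beta\bar\psi\cdot\psi'\,d\tau$. Up to a constant factor both partition functions have the form
\begin{equation}\label{Z}
Z(\phi,h)=\Big\langle\exp\sum_l\big[Je^{i\phi}(\psi_l,\psi_{l+1})+(h,\psi_l)+{\rm c.c.}\big]\Big\rangle_0 ,
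\end{equation}
where $\langle\cdots\rangle_0$ factorizes over the planes.

In model II this is the Dyson series. The symbols $\psi(\tau)$ and $\bar\psi(\tau)$ stand for $b$ and $b^\dagger$ at imaginary time $\tau$, and $\langle P\rangle_0={\rm Tr}\,e^{-\beta H}T_\tau P$.

In model I, $\psi$ and $\bar\psi$ stand for the averages of these operators over $\tau$. The integral over $\xi_l$ gives $\exp(\beta J|e^{-i\phi}\psi_l+\psi_{l+1}|^2)$. Its cross terms are those of Eq.~(\ref{Z}), and we absorb the others by setting $\langle P\rangle_0={\rm Tr}\,e^{-\beta H}T_\tau[e^{2\beta J\bar\psi\cdot\psi}P]$.

Because $b$ is bounded, moments of order $r$ grow at most exponentially in $r$, so all series converge absolutely. In both models
\begin{equation}\label{real}
\overline{\langle P\rangle_0}=\langle\bar P\rangle_0 ,
\end{equation}
where $\bar P$ is obtained from $P$ by conjugating the coefficients and exchanging $\psi$ with $\bar\psi$. In model II this follows by applying $\Theta$ under the trace. In model I the time ordered moments are, up to positive factors, the Taylor coefficients in $\xi$ and $\bar\xi$ of
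\begin{equation}\label{F0}
e^{-\beta F_0(\xi)}={\rm Tr}\,e^{-\beta(H-\bar\xi\cdot b-\xi\cdot b^\dagger)} .
\end{equation}
This function is real for every $H$, which gives Eq.~(\ref{real}). The real factor $e^{2\beta J\bar\psi\cdot\psi}$ preserves the property.

{\em Step 2: a twist about an arbitrary point.}
For constant vectors $\mu$ and $g$ define
\[
\tilde Z(\phi,g)=\Big\langle\exp\sum_l\big[Je^{i\phi}(\psi_l-\mu,\psi_{l+1}-\mu)+(g,\psi_l)+{\rm c.c.}\big]\Big\rangle_0 .
\]
Introduce the index $j=(\alpha,\tau,\pm)$ with charge $q_j=\pm1$. Set $u_{\alpha\tau+}=\sqrt J(\psi_\alpha(\tau)-\mu_\alpha)$ and $u_{\alpha\tau-}=\bar u_{\alpha\tau+}$. Sums over $j$ include the integral over $\tau$. The factor which couples planes $l$ and $l+1$ is
\[
\exp\sum_je^{iq_j\phi}\,\bar u_{l,j}u_{l+1,j}=\sum_Ie^{iq_I\phi}\,\bar u_{l,I}u_{l+1,I}.
\]
Here $I=(j_1,\dots,j_r)$ runs over all finite sequences, $u_I=u_{j_1}\cdots u_{j_r}/\sqrt{r!}$, and $q_I$ is the total charge. Averaging each plane separately gives
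\[
\tilde Z(\phi,g)={\rm Tr}\,(MU)^L,\qquad
M_{II'}=\big\langle u_I\bar u_{I'}e^{(g,\psi)+{\rm c.c.}}\big\rangle_0 ,
\]
where $U$ is the unitary operator of multiplication by $e^{iq_I\phi}$.

The kernel $M$ is Hermitian by Eq.~(\ref{real}). It is Hilbert-Schmidt, since $|M_{II'}|\le C^{1+r+r'}/\sqrt{r!\,r'!}$ for some constant $C$. H\"older's inequality for traces, together with the fact that $L$ is even, gives
\begin{equation}\label{dia}
|\tilde Z(\phi,g)|\le{\rm Tr}\,|M|^L={\rm Tr}\,M^L=\tilde Z(0,g).
\end{equation}

{\em Step 3: undoing the shift.}
Multiplying out the exponent of $\tilde Z$ and summing over the periodic stack, we find
\[
Z(\phi,h)=e^{-2\beta LJ|\mu|^2\cos\phi}\,\tilde Z(\phi,h+2J\mu\cos\phi).
\]
We apply Eq.~(\ref{dia}), and then the same identity at $\phi=0$. With $s=1-\cos\phi$ the result is
\[
F(\phi,h)\ \ge\ F(0,h-2sJ\mu)-2sJ|\mu|^2 .
\]
In a finite system $F$ is analytic, and
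\[
F(0,h-2sJ\mu)=F(0,h)+4sJ\,{\rm Re}\,\bar\mu\cdot\langle b\rangle+O(s^2).
\]
The choice $\mu=\langle b\rangle$ yields $F(\phi,h)-F(0,h)\ge J|\langle b\rangle|^2\phi^2+O(\phi^4)$ for both signs of $\phi$. This proves Eq.~(\ref{A}).

\paragraph{A lower bound on the tunneling strength.}
The function $F_0$ of Eq.~(\ref{F0}) is the free energy of an isolated plane in a static pair field. We define its maximal pair susceptibility $\chi(T)$ as the smallest number for which
\begin{equation}\label{chi}
-\frac{d^2}{dt^2}F_0(\xi+t\eta)\le2\chi|\eta|^2\qquad\mbox{for all }\xi,\eta\in\mathbb C^n .
\end{equation}
If the response is largest in zero field, this is the usual susceptibility of the most unstable channel, with $\langle b\rangle=\chi\xi$. The maximum over $\xi$ also takes care of planes close to a first order transition.

{\em In model I, if $4J\chi<1$, then for all $h$, $N$ and $L$,}
\begin{equation}\label{B}
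|\langle b\rangle|\le\frac{\chi\,|h|}{1-4J\chi}.
\end{equation}
The formula of interlayer mean field theory \cite{sip,chak} is thus an upper bound. The proof uses convexity in the auxiliary field, a device known from classical spin systems \cite{bb}.

At $\phi=0$ plane $l$ feels the field $\xi_{l-1}+\xi_l+h$. We trace out the planes and shift every $\xi_l$ by $-h/2$. Then $Z\propto\int e^{-\beta S}\prod_ld\xi_l$, with the real action
\[
S=\sum_l\Big[\frac{|\xi_l-h/2|^2}{J}+F_0(\xi_{l-1}+\xi_l)\Big].
\]
By Eq.~(\ref{chi}), the second derivative of $S$ in a direction $(\eta_l)$ is at least
\[
\sum_l\Big[\frac{2|\eta_l|^2}{J}-2\chi|\eta_{l-1}+\eta_l|^2\Big]\ge\kappa\sum_l|\eta_l|^2,
\qquad\kappa=\frac2J(1-4J\chi)>0 .
\]
For such a weight the Brascamp-Lieb inequality \cite{bl} states that every real linear function $Y$ has ${\rm Var}\,Y\le|\nabla Y|^2/\beta\kappa$. Take a unit vector $v$ and $Y=\sum_l{\rm Re}\,\bar v\cdot\xi_l$, so that $|\nabla Y|^2=L$. Differentiation under the integral gives
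\[
-\frac{d^2}{dt^2}F(0,h+tv)=\frac{\beta\,{\rm Var}\,Y}{LJ^2}-\frac1{2J}
\le\frac{1}{\kappa J^2}-\frac1{2J}=\frac{2\chi}{1-4J\chi}.
\]
Since $F$ is concave in $h$, this bounds the norm of its Hessian. The gradient of $F$ is $-2\langle b\rangle$, and it vanishes at $h=0$ by charge conservation. Integrating from $0$ to $h$ proves Eq.~(\ref{B}).

\paragraph{Elimination of $J$.}
From now on $\chi$ denotes the upper limit for $N\to\infty$. By Eq.~(\ref{B}) the stack cannot be ordered if $4J\chi<1$. Hence $4J\chi_c\ge1$, where $\chi_c$ is the lower limit of $\chi$ as $T_c$ is approached from the ordered side. Inserting this in Eq.~(\ref{A}), we obtain at every temperature
\begin{equation}\label{C}
E_J(T)\ \ge\ \frac{m(T)^2}{2\chi_c}.
\end{equation}
With Eq.~(\ref{def}) this is Eq.~(\ref{main}). In mean field theory both steps are equalities, provided that the response of the plane is largest in zero field. No numerical factor has therefore been lost.

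\section{The pair susceptibility of Tl$_2$Ba$_2$CuO$_6$}

We use the film data of Ref.~\cite{tsvetkov}: $T_c=80$ K and $\lambda_c(4\,{\rm K})=17.0\ \mu$m, with $a=3.87$ \AA\ and $d=11.6$ \AA. Static vortex imaging of crystals in the same work gave a consistent $\lambda_c$. Eqs.~(\ref{A}) and (\ref{C}) become
\[
2Jm^2\le0.24\ \mu{\rm eV}\quad\mbox{(models I and II)},\qquad
\frac{m^2}{\chi_c}\le0.48\ \mu{\rm eV}\quad\mbox{(model I)}.
\]
Since $N(0)\Delta_0^2\approx150\ \mu$eV, the second limit means $\Lambda\gtrsim300$.

\paragraph{A plane without pairing.}
To calibrate $\Lambda$, take free electrons and $b_k=c_{-k\downarrow}c_{k\uparrow}$, the momentum conserving form used in the ILT theory. Up to a constant, $-F_0$ is the trace of $k_BT\ln\cosh(\beta x/2)$, with $x$ the Bogoliubov matrix. This function has a second derivative of at most $\beta/4$, so $\chi\le1/4k_BT$.

With the BCS estimate $m^2=\pi N(0)\Delta_0/8$, where $N(0)$ counts both spins, we get $\Lambda\le2\Delta_0/\pi k_BT_c=1.1$. Anderson's relation thus corresponds to a plane without a pairing tendency of its own. This estimate of $m$ is used only for the calibration.

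\paragraph{Tunneling as an enhancement.}
The weak form of the ILT theory \cite{chak,cka} asks how much tunneling adds to an in-plane mechanism. Define $\Lambda(T)$ by replacing $\chi_c$ with $\chi(T)$ in Eq.~(\ref{main}). Our result says that the crystal cannot order until the isolated plane has reached $\Lambda(T)\approx300$ by itself. If the plane obeys a Curie-Weiss bound $\Lambda(T)\le\Lambda_0T_c/(T-T_0)$ above some temperature $T_0$, it follows that
\[
T_c-T_0\ \lesssim\ \Lambda_0\times0.27\ {\rm K}.
\]

\paragraph{A plane with strong phase fluctuations.}
A Curie-Weiss law is inappropriate if the plane has a Kosterlitz-Thouless transition. For this case we take classical XY planes with $b_x=e^{i\theta_x}$ and nearest neighbour energy $-K\cos(\theta_x-\theta_y)$. Model I then has the coupling $-2J\cos(\theta_{x,l}-\theta_{x,l+1})$. Let $G(x)=\langle\cos(\theta_0-\theta_x)\rangle$ in the isolated plane in zero field. Here we let $T_c$ be the temperature above which the correlations of the stack decay exponentially.

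The Lieb-Rivasseau inequality \cite{lieb} states that, if a set $B$ separates $0$ from $z$,
\[
\langle\cos(\theta_0-\theta_z)\rangle\le\sum_{y\in B}\langle\cos(\theta_0-\theta_y)\rangle_{\rm in}\,\langle\cos(\theta_y-\theta_z)\rangle .
\]
The first average contains only the bonds inside $B$. If these coefficients sum to less than one, iteration gives exponential decay.

For the inside we take a large square in one plane, together with the vertical bonds attached to it. Each vertical bond has a free end and contributes a factor $I_1(2\beta J)/I_0(2\beta J)\le\beta J$. Correlations increase with the couplings \cite{ginibre}, so the coefficients sum to at most $2\beta J\sum_xG(x)$ plus the sum of $G$ over the edge of the square. The edge term tends to zero if $G$ is summable. With Eq.~(\ref{A}) we conclude that for every $T<T_c$
\begin{equation}\label{area}
\sum_xG(x)\ \ge\ \frac{k_BT}{2J}\ \ge\ \frac{k_BT\,m^2}{E_J}.
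\end{equation}
The ratio $m^2/E_J$ may be taken at any temperature, and in this model $m\to1$ and $E_J\to2J$ at zero temperature. For Tl$_2$Ba$_2$CuO$_6$ an isolated XY plane at 80 K must therefore have a coherence area of at least $2.9\times10^4$ cells, or (66 nm)$^2$.

Eq.~(\ref{area}) also limits the shift of $T_c$. Write $\gamma=K/k_BT$, let $\gamma_c$ be its value at $T_{KT}$, and let $\ell$ be the correlation length of the plane. Two recent preprints \cite{oai} state that $G(r,0)=r^{-1/4+o(1)}$ at $\gamma_c$, and that $\sqrt{\gamma_c-\gamma}\,\ln\ell\to A$ as $\gamma\uparrow\gamma_c$, with $0<A<\infty$.

We combine these with three standard facts \cite{ginibre,vel}. The function $G$ increases with $\gamma$. It obeys $G(x)\le G(r,0)$ for $r=\max(|x_1|,|x_2|)$. It is supermultiplicative, so that $G(r,0)\le e^{-r/\ell}$. Hence
\[
\sum_xG(x)\le1+8\sum_{r\ge1}r\min\big(r^{-1/4+o(1)},e^{-r/\ell}\big)\le\ell^{7/4+o(1)},
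\]
as is seen by splitting the sum at $r=\ell^{1+\epsilon}$. For $T_{KT}<T<T_c$ and $J/K\to0$, Eq.~(\ref{area}) then requires $\ln\ell\ge(4/7-o(1))\ln(K/2J)$. This gives
\begin{equation}\label{log}
1-\frac{T_{KT}}{T_c}\le\frac{49A^2/16\gamma_c+o(1)}{\ln^2\big(K/E_J(0)\big)}\qquad(\lambda_c\to\infty).
\end{equation}
The inverse squared logarithm was predicted by Hikami and Tsuneto \cite{ht} and has been studied numerically \cite{kracht}. Here it is obtained as an upper bound, and we do not prove a matching lower bound. Eq.~(\ref{log}) is the only result which depends on Ref.~\cite{oai}.

\section{Conclusions}

Anderson's relation between $T_c$ and $\omega_J$ is a limiting case of an exact inequality. For pair tunneling through a thermally fluctuating field, this inequality holds for any doping, in-plane interaction and tunneling strength. It makes the infrared test independent of mean field theory and of the condensation energy. For Tl$_2$Ba$_2$CuO$_6$ it limits the coherent tunneling energy to 0.24 $\mu$eV per cell and gives $\Lambda\gtrsim300$, so that the isolated plane must be close to a pairing instability of its own. For La$_{2-x}$Sr$_x$CuO$_4$ the limit is only $\Lambda\ge4$.

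The results concern pair tunneling between identical planes, which is the hypothesis under test. Single electron hopping is not included. With quantum fluctuations of the tunneling we have proved Eq.~(\ref{A}) only, and only for particle-hole symmetric planes. Its extension to doped planes in that case remains open. All experimental numbers were taken from the literature.

\end{document}
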